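# Neutron scattering in a $d_{x^2-y^2}$-wave superconductor with dilute resonant impurities: the line shape beyond the non-crossing approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low-energy spin structure factor of a lattice $d_{x^2-y^2}$-wave superconductor with a small concentration $n$ of resonant impurities, keeping all impurity diagrams. At energies of order $\sqrt n$ and below, where an expansion in $n$ fails, we prove that it factorizes as $n\Phi(\omega)F(\mathbf q)^2$. The relative error is $\sqrt n$ times powers of $\ln(1/n)$. The form factor $F$ is an explicit integral over the clean band, so the peak positions and widths do not depend on concentration, frequency or temperature. We also find the total weight, and prove that the line is asymptotically narrower in frequency than the impurity band of the self-consistent $t$-matrix approximation. Coulomb correlations, included by applying the RPA to the averaged susceptibility, multiply the result by the squared Stoner factor of the clean system.

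## I. Introduction

Magnetic neutron scattering on La$_{2-x}$Sr$_x$CuO$_4$ shows four incommensurate peaks on the zone edges near $(\pi,\pi)$. In the experiments of Mason and co-workers [1] these peaks survived at low energy well below $T_c$. Later measurements showed that Zn substitution moves weight into the spin gap [2]. A clean $d$-wave superconductor should behave differently, because its low-energy response is confined to wave vectors that join two nodes [3].

Quinlan and Scalapino [4] showed numerically that resonant impurities bring the zone-edge peaks back. They used the self-consistent $t$-matrix approximation with ladder vertex corrections, followed by an RPA. Unlike the measured peaks, theirs became narrower below $T_c$. Li, Yin and Gong [5], working in the same approximation, traced the weight inside the gap to the vertex corrections. Other studies treat one impurity at a time [6] or diagonalize small disordered lattices, as in the real-space RPA of Andersen, Graser and Hirschfeld [7].

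None of these methods gives a controlled result for the infinite system at energies of order $\sqrt n$ and below. There the resonances [8] of different impurities hybridize. Crossed diagrams are known to be as singular as non-crossing ones [9], and the density of states departs from the $t$-matrix prediction [10,11]. A product form is known for tunneling spectra with weak scatterers [12]. To our knowledge, none has been established for the spin response with interfering strong scatterers.

Here we treat the impurity model of Ref. [4] without selecting diagrams. In Nambu space on the square lattice,

$$H=H_0+V\tau_3\Pi,\qquad H_0(\mathbf k)=\xi_{\mathbf k}\tau_3+\Delta_{\mathbf k}\tau_1. \tag{1}$$

The band is $\xi_{\mathbf k}=-2t(\cos k_x+\cos k_y)-\mu$ with $|\mu|<4t$, and the gap is $\Delta_{\mathbf k}=\Delta_0(\cos k_x-\cos k_y)$. The operator $\Pi$ projects on the impurity sites. Their occupation numbers $\theta_x\in\{0,1\}$ are independent, with mean $n$. Section II treats the impurities, Sec. III adds the Coulomb interaction, and Sec. IV gives our conclusions.

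We find that

$$S(\mathbf q,\omega)\simeq n\,\Phi(\omega)F(\mathbf q)^2,\qquad 
F(\mathbf q)=\int_k\frac{\xi_{\mathbf k}\xi_{\mathbf k+\mathbf q}+\Delta_{\mathbf k}\Delta_{\mathbf k+\mathbf q}}{E_{\mathbf k}^2E_{\mathbf k+\mathbf q}^2}, \tag{2}$$

where $\int_k=\int d^2k/(2\pi)^2$ and $E_{\mathbf k}^2=\xi_{\mathbf k}^2+\Delta_{\mathbf k}^2$. To leading order, all interference between impurities is contained in $\Phi$, which does not depend on $\mathbf q$. The precise statements are Results 1–3 below.

## II. Impurity scattering effects

In this section we first prove Eq. (2) and then examine its two factors.

We set $t=1$ and $L=\ln(1/n)$, and take $n$ small. The relation $a\ll b$ means $a/b\to0$ as $n\to0$. Constants $C,c>0$ may depend on $\mu$ and $\Delta_0$, and on $U$ and the window shape $W_0$ where these appear. They never depend on $n$, $T$ or $V$. We write $\mathbb E$ for the disorder average and $\mathbb E_0$ for the average given an impurity at the origin. Norms $\|\cdot\|_p$ refer to the measure $d^2q/(2\pi)^2$, while $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ are the operator and Hilbert–Schmidt norms.

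Let $P(dE)$ be the spectral measure of $H$, and $f$ the Fermi function. Wick's theorem gives the exact structure factor of $S^z$,

$$S(\mathbf q,\omega)=\frac14\sum_r e^{-i\mathbf q\cdot r}\,\mathbb E\!\iint f(E)[1-f(E')]\,\delta(\omega-E'+E)\,\mathrm{tr}[P_{0r}(dE)P_{r0}(dE')]. \tag{3}$$

With $\sigma(dE)=V^2\tau_3P_{00}(dE)\tau_3$, define

$$\Phi(\omega)=\frac14\,\mathbb E_0\!\iint f(E)[1-f(E')]\,\delta(\omega-E'+E)\,\mathrm{tr}[\sigma(dE)\sigma(dE')]. \tag{4}$$

This is $V^4$ times the spin spectrum on an impurity site.

A measurement integrates over an energy window $W(\omega)=\int e^{-i\omega s}\hat W(s)\,ds$. We write

$$I_W(\mathbf q)=\int WS\,d\omega,\qquad \Phi_W=\int W\Phi\,d\omega,\qquad \|W\|_*=\int|\hat W|\,ds.$$

Shifting or narrowing a window does not change $\|W\|_*$.

### A. Propagators

Let $G(z)=(z-H_0)^{-1}$, with kernel $G(x;z)$. Since $H_0(\mathbf k)$ is real and even, $G(x;i\eta)$ is even in $x$ and is a real combination of $i\tau_0$, $\tau_1$ and $\tau_3$. Therefore

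$$G(x;i\eta)^\dagger G(x;i\eta)=w_\eta(x)\tau_0,\qquad 
\sum_xw_\eta(x)=\Lambda_\eta\equiv\int_k\frac1{\eta^2+E_{\mathbf k}^2}=\frac{2\ln(1/\eta)}{\pi v_Fv_\Delta}+O(1). \tag{5}$$

Here $v_F$ and $v_\Delta$ are the velocities at the four nodes. Let $F_\eta$ be the Fourier transform of $w_\eta$. Then $F_0$ is the function $F$ of Eq. (2).

For $\eta\le1/2$ we have the standard bounds

$$\|G(x;i\eta)\|\le\frac{C}{(1+|x|)(1+\eta|x|)^2}, \tag{6a}$$

$$\|G(x;i\eta)-G(x;0)\|\le C\eta\ln\Big[2+\frac1{\eta(1+|x|)}\Big]. \tag{6b}$$

To obtain them, split the momentum integral smoothly into dyadic shells at distance $s$ from the nodes and integrate by parts three times.

For (6a), treat the core $s\lesssim\eta$ as one shell. Derivatives of order $j$ of the integrand are $O(s^{-1-j})$, so each shell contributes at most $Cs(1+s|x|)^{-3}$. For (6b), use $G(i\eta)-G(0)=-i\eta G(i\eta)G(0)$. Each shell then contributes at most $C\eta s(s+\eta)^{-1}(1+s|x|)^{-3}$. Summing over shells gives both bounds.

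For $\eta\ge n$ it follows that

$$\sum_x\|G(x;i\eta)\|\le \frac C\eta,\qquad \sum_xw_\eta\le CL,\qquad \|F_\eta-F\|_2\le C\eta L^{3/2},\qquad \|F_\eta\|_4\le C. \tag{7}$$

The third bound uses Parseval's identity, with $|w_\eta-w_0|\le C\eta L/(1+|x|)$ for $|x|\le1/\eta$ and $|w_\eta-w_0|\le C/|x|^2$ beyond. The fourth is the Hausdorff–Young inequality, since $\sum w_\eta^{4/3}\le C$.

The exact propagator is $\mathcal G=(z-H)^{-1}=G+G\mathcal TG$. The many-impurity $t$-matrix $\mathcal T$ acts on the impurity sites and obeys

$$\mathcal T^{-1}=V^{-1}\tau_3-\Pi G\Pi,\qquad 
\mathrm{Im}\,\mathcal T^{-1}(i\eta)=\eta\,\Pi(\eta^2+H_0^2)^{-1}\Pi\ge c\eta. \tag{8}$$

Thus $\|\mathcal T(i\eta)\|\le C/\eta$ in every configuration.

### B. Vertex corrections to all orders

Fix $\Omega$ with $\sqrt n\le\Omega\le n^{1/4}$, and define

$$B=\Omega\,\mathcal G(i\Omega),\qquad A=V\tau_3\Pi B=\Omega\,\mathcal T\,\Pi\, G(i\Omega).$$

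Then $BB^\dagger=p(H)$, where $p(E)=\Omega^2/(\Omega^2+E^2)$. Equation (8) gives

$$AA^\dagger=-\Omega\,\mathrm{Im}\,\mathcal T(i\Omega),\qquad \|A\|\le C. \tag{9}$$

Let $e_x$ evaluate a spinor at site $x$, and put $A_y=e_yA$, so that $\|A_y\|\le C\theta_y$. Dyson's equation reads

$$e_xB=b_x+\sum_yG(x-y;i\Omega)A_y, \tag{10}$$

where $b_x=\Omega e_xG(i\Omega)$ and $\|b_x\|^2=\Omega^2\Lambda_\Omega\le C\Omega^2L$.

The low-energy part of the spin vertex at $x$ is $X_x=(e_xB)^\dagger e_xB$. Insert Eq. (10) and separate the terms in which both legs end on the same impurity. By Eq. (5),

$$X_x=X_x^0+Z_x,\qquad X_x^0=\sum_yw_\Omega(x-y)A_y^\dagger A_y. \tag{11}$$

Put $g_y=\|G(x-y;i\Omega)\|$. Each of the remaining terms has rank at most two, so

$$\|Z_x\|_{\rm HS}\le C\Big[\|b_x\|^2+\|b_x\|\sum_y\theta_yg_y+\sum_{y\ne y'}\theta_y\theta_{y'}g_yg_{y'}\Big].$$

The right side no longer contains $\mathcal T$, and its average is elementary. Write $s_j=\sum_yg_y^j$. Equation (7) and $\Omega\ge\sqrt n$ give $ns_1\le C\sqrt n$ and $s_2\le CL$. Hence

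$$\mathbb E\Big(\sum_y\theta_yg_y\Big)^2\le ns_2+n^2s_1^2\le CnL,$$

$$\mathbb E\Big(\sum_{y\ne y'}\theta_y\theta_{y'}g_yg_{y'}\Big)^2\le2n^2s_2^2+4n^3s_2s_1^2+n^4s_1^4\le Cn^2L^2.$$

Likewise $\mathbb E\|X_x^0\|_{\rm HS}^2\le C(ns_4+n^2s_2^2)$, with $s_4\le C$. We conclude that

$$\mathbb E\|X^0_x\|_{\rm HS}^2\le Cn,\qquad \mathbb E\|Z_x\|_{\rm HS}^2\le C\Omega^4L^2. \tag{12}$$

Now take functions $u,v$ bounded by one, and consider

$$c_{uv}(r)=\mathbb E\,\mathrm{Tr}[u(H)X_0v(H)X_r]=\mathbb E\,\mathrm{tr}[(pu)(H)_{r0}\,(pv)(H)_{0r}]. \tag{13}$$

Random operators form a Hilbert space with squared norm $\mathbb E\|\cdot\|_{\rm HS}^2$. Lattice translations, applied to both the operator and the disorder, are unitary on this space. They commute with the contraction $Y\mapsto u(H)Yv(H)$.

By the spectral theorem, any sequence $\mathbb E\,\mathrm{Tr}[uY_0vY'_r]$ is therefore the Fourier transform of a measure in $\mathbf q$. Its total variation is at most the product of the norms of $Y_0$ and $Y_0'$. By Eq. (12), the terms containing $Z$ change $\hat c_{uv}(\mathbf q)$ by at most $C(\sqrt n\,\Omega^2L+\Omega^4L^2)$ in $\|\cdot\|_1$.

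The term with two factors $X^0$ equals $F_\Omega(\mathbf q)^2\hat d(\mathbf q)$, where

$$d(r)=\mathbb E\,\mathrm{tr}[(Au(H)A^\dagger)_{r0}(Av(H)A^\dagger)_{0r}]. \tag{14}$$

A nonzero contribution needs impurities at both $0$ and $r$. Hence $|d(r)|\le Cn^2$ for $r\ne0$. The Cauchy–Schwarz inequality and Eq. (9) also give $\sum_r|d(r)|\le Cn$. Multiplying these two bounds,

$$\|\hat d-d(0)\|_2^2=\sum_{r\ne0}|d(r)|^2\le Cn^3.$$

This step controls the interference between impurities. The correlation of a given pair can be strong, but the sum over pairs is small at almost every $\mathbf q$.

By Eq. (7), replacing $F_\Omega^2\hat d$ with $F^2d(0)$ costs at most $C(n^{3/2}+n\Omega L^{3/2})$ in $\|\cdot\|_1$. Collecting the errors,

$$\Big\|\hat c_{uv}-nF^2\,\mathbb E_0\,\mathrm{tr}\Big[\int pu\,d\sigma\int pv\,d\sigma\Big]\Big\|_1\le C\sqrt n\,\Omega^2L^2. \tag{15}$$

It remains to insert the Fermi factors. Let $T\le\Omega$, and let $W$ be supported in $[-\Omega,\Omega]$. Divide the energy axis into intervals $[j\Omega,(j+1)\Omega)$ with indicator functions $1_j$. Only pairs of intervals with $|j-j'|\le1$ contribute to Eq. (3). For each such pair and each $s$, choose

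$$v(E)=\frac{1_j(E)f(E)e^{iEs}}{p(E)},\qquad u(E')=\frac{1_{j'}(E')[1-f(E')]e^{-iE's}}{p(E')}.$$

Then $\sup|u|\,\sup|v|\le C(1+j^2)^2e^{-|j|}$. We apply Eq. (15), sum over $j,j'$, and integrate against $\hat W(s)$.

**Result 1.** *For every $V$, every $\sqrt n\le\Omega\le n^{1/4}$, every $0\le T\le\Omega$, and every $W$ supported in $[-\Omega,\Omega]$,*

$$\big\|I_W-n\Phi_WF^2\big\|_1\le C\|W\|_*\sqrt n\,\Omega^2L^2. \tag{16}$$

For $\Omega$ of order $\sqrt n$ the error is $O(n^{3/2}L^2)$, however fine the energy resolution. The proof uses only that $\xi$ and $\Delta$ are real, even and of finite range, with finitely many conical nodes. It therefore also covers bands with further-neighbor hopping.

Equation (10) also gives $\|\mathbb E\,p(H)_{00}\|\le C\Omega^2L$. A bubble made of two averaged propagators thus has a zone integral of only $O(n^2L^2)$ in this window. We show next that the full signal is of order $n/L^2$. The vertex corrections therefore carry essentially all of it.

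### C. Spectral weight and line width

We now assume that the impurities are resonant:

$$\Big|V^{-1}+\int_k\xi_{\mathbf k}/E_{\mathbf k}^2\Big|\le\sqrt n. \tag{17}$$

This is the lattice form of the unitary limit. Define

$$\Lambda=\frac{L}{\pi v_Fv_\Delta},\qquad \Gamma=\frac{\sqrt{n\ln L}}{L},$$

and let $\Gamma\ll\eta\le\sqrt n\,L$. In this range $\Lambda_\eta=\Lambda[1+o(1)]$.

The $\tau_1$ part of $G(0;i\eta)$ vanishes by the symmetry $k_x\leftrightarrow k_y$. Its $\tau_3$ part differs from the value at $\eta=0$ by at most $\eta^2\int_kE_{\mathbf k}^{-1}(\eta^2+E_{\mathbf k}^2)^{-1}\le C\eta$. Hence

$$V^{-1}\tau_3-G(0;i\eta)=i\eta\Lambda\,\tau_0+o(\eta\Lambda). \tag{18}$$

To estimate the effect of the other impurities we need to sharpen Eq. (8). Call an impurity *isolated* if no other lies within $3n^{-1/4}$. Let $D$ be diagonal, with $D_y=cL$ at isolated impurities and $D_y=c$ at the rest. For small enough $c$,

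$$\mathrm{Im}\,\mathcal T^{-1}(i\eta)\ge\eta D,\qquad\text{and hence}\qquad\|D^{1/2}\mathcal T(i\eta)D^{1/2}\|\le1/\eta. \tag{19}$$

To prove this, put $\mathcal K=\eta^2+H_0^2$ and let $\mathbf K$ be a node. For an isolated impurity at $y$, take

$$\phi_y(x)=e^{i\mathbf K\cdot(x-y)}\Big[1-\frac{\ln(1+|x-y|)}{\ln(1+n^{-1/4})}\Big]_+ .$$

Since $H_0(\mathbf K)=0$, the vector $H_0\phi_y$ involves only lattice gradients of the bracket. Their squares sum to $O(1/L)$. Also $\eta^2\|\phi_y\|^2\le C\sqrt nL^2$. Thus $\langle\phi_y,\mathcal K\phi_y\rangle\le C/L$. For the remaining impurities take $\phi_y(x)=\delta_{xy}$.

Given spinors $a_y$ on the impurity sites, set $\phi=\sum_yD_y\phi_ya_y$. The isolated terms overlap no other term, even after $H_0$ acts. For small $c$ we therefore have $\langle\phi,\mathcal K\phi\rangle\le\langle a,Da\rangle=\langle\phi,a\rangle$. The inequality $\langle a,\mathcal K^{-1}a\rangle\ge2\,\mathrm{Re}\langle\phi,a\rangle-\langle\phi,\mathcal K\phi\rangle$ now gives Eq. (19).

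Next fix a cluster $\mathcal C$ of one or two impurities. Let $\mathcal T'$ and $D'$ refer to all the other impurities. Block inversion gives

$$(\mathcal T_{\mathcal{CC}})^{-1}=V^{-1}\tau_3-G_{\mathcal{CC}}-\delta G,\qquad \delta G=(G\mathcal T'G)_{\mathcal{CC}}.$$

By Eq. (19),

$$\|\delta G\|\le\frac1\eta\sum_{x\in\mathcal C}\sum_{y\notin\mathcal C}\frac{\theta_y\,w_\eta(x-y)}{D'_y}.$$

Let $\mathcal E$ be the event that no other impurity lies within $r_0=n^{-1/2}L^{-2}$ of $\mathcal C$. It fails with probability $O(L^{-4})$. We have $\mathbb E[\theta_y/D'_y]\le Cn(L^{-1}+\sqrt n)$, and Eq. (6a) gives $\sum_{|y|>r_0}w_\eta(y)\le C\ln L$. Therefore

$$\mathbb E\big[\|\delta G\|;\mathcal E\big]\le\frac{Cn\ln L}{\eta L}\le C\eta\Lambda\,(\Gamma/\eta)^2. \tag{20}$$

So $\delta G=o(\eta\Lambda)$ in probability.

*Quasielastic weight.* Take $\mathcal C=\{0\}$. Equations (9), (18) and (20) give

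$$M(\eta)\equiv\int\frac{\eta^2\,\sigma(dE)}{\eta^2+E^2}=-\eta\,\mathrm{Im}\,\mathcal T_{00}(i\eta)=\frac{\tau_0+o(1)}{\Lambda} \tag{21}$$

in probability. On $\mathcal E$ the origin is isolated, so Eq. (19) gives $\|M\|\le C/L$. Off $\mathcal E$ we have $\|M\|\le C$, and this event contributes only $O(L^{-4})$ to averages. We may therefore average products of two factors $\Lambda M$ in the limit.

Let $W(\omega)=W_0(\omega/\nu)$, where $W_0$ is a fixed smooth function of compact support. Suppose $\Gamma\ll T,\nu\le\sqrt n$, and take $\Omega$ to be a suitable fixed multiple of $\sqrt n$. Choose $\Gamma\ll\eta_1\ll\eta\ll\min(T,\nu)$. Comparing integrands,

$$M(\eta_1)-2(\eta_1/\eta)^2M(\eta)\le\sigma([-\eta,\eta])\le(1+\eta^2/\Omega^2)M(\Omega).$$

Hence $\Lambda\sigma([-\eta,\eta])\to\tau_0$. Using Eq. (21) at $\Omega$, we also get $\Lambda\int_{|E|>\eta}p\,d\sigma\to0$.

The kernel $f(E)[1-f(E')]W(E'-E)$ is bounded by $Cp(E)p(E')$. It tends to $W_0(0)/4$ on $[-\eta,\eta]^2$. Equation (4) then gives $\Phi_W=[W_0(0)+o(1)]/(8\Lambda^2)$.

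*Inelastic weight.* We also need a lower bound at finite frequency that holds down to $T=0$. It comes from pairs of impurities, whose level splitting was studied in Ref. [13].

Let $\Gamma\ll\nu\le\sqrt n$ and $\ell=1/(\nu\Lambda)$, so that $n\ell^2\to0$. Equations (5) and (6) at $\eta=1/\ell$ give

$$\sum_{|x|\le\ell}w_0(x)=\frac{2\ln\ell}{\pi v_Fv_\Delta}+O(1).$$

For a large fixed $N$, the sum over the annulus $\ell<|r|\le N\ell$ thus exceeds one. Since $w_0\le C/\ell^2$ there, at least $c\ell^2$ of its sites satisfy $w_0(r)\ge c/\ell^2$.

For such a site take $\mathcal C=\{0,r\}$, and put $\eta=s\nu$ with $s>0$ fixed. Equation (6b) gives $G(r;i\eta)=G(r;0)+O(\nu\ln L)$, and $G(r;0)^2=w_0(r)\tau_0$. Inverting the two-site matrix with the help of Eqs. (18) and (20),

$$\mathcal T_{00}(i\eta)=\frac{\tau_0}{2\Lambda}\Big[\frac1{i\eta-E_r}+\frac1{i\eta+E_r}\Big]+o\Big(\frac1{\nu\Lambda}\Big),\qquad E_r=\frac{\sqrt{w_0(r)}}{\Lambda}.$$

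The ratio $E_r/\nu$ lies between two positive constants.

Now $\mathcal T_{00}(z)=V\tau_3+\int\sigma(dE)/(z-E)$. For functions of this form, convergence on the imaginary axis implies vague convergence of the measures. We apply this along subsequences on which $E_r/\nu$ converges. It follows that $\sigma\ge\tau_0/(4\Lambda)$ on each of the intervals $\pm[E_r/2,2E_r]$, with probability tending to one uniformly in $r$.

Require in addition that $r$ be the only other impurity within $N\ell$ of the origin. The events for different $r$ are then disjoint, and each has probability $n[1-o(1)]$. Finally, $f(E)[1-f(E')]\ge1/4$ whenever $E<0<E'$. The pairs therefore contribute at least $cn\ell^2/\Lambda^2$ to the weight at frequencies of order $\nu$.

**Result 2.** *Assume Eq. (17), and let $\Gamma\ll\nu\le\sqrt n$.*

*(a) If $\Gamma\ll T\le\sqrt n$ and $W=W_0(\omega/\nu)$, then*

$$\Phi_W=\frac{\pi^2v_F^2v_\Delta^2}{8L^2}\,[W_0(0)+o(1)]. \tag{22}$$

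*(b) There are constants $c_1,C_1>0$ with the following property. If $W\ge0$, and $W\ge1$ on $[c_1\nu,C_1\nu]$, then at every temperature $\Phi_W\ge cn/(\nu^2L^4)$.*

The relative error in Eq. (16) is thus $O(\sqrt nL^4)$ for quasielastic windows with $W_0(0)\neq0$. For the inelastic windows of part (b) it is $O(\sqrt nL^6)$, including at $T=0$.

We can now compare with the non-crossing approximation. There the $t$-matrix is $1/(i\tilde\eta\Lambda)$ to leading order, with $\tilde\eta=\eta+n/(\tilde\eta\Lambda)$. This describes a semicircular band of half-width $2\gamma$, where $\gamma=\sqrt{n/\Lambda}$. For $\Gamma\ll\eta\ll\gamma$ it predicts

$$\Lambda M(\eta)=\eta/\tilde\eta\to0,$$

whereas the exact limit, Eq. (21), is one. The approximation therefore overestimates the width by a diverging factor, at least of order $\sqrt{L/\ln L}$.

The source of the error can be seen in Eq. (20). The self-consistent equation sums $w_\eta(y)$ down to the lattice spacing, which gives $L$ in place of $\ln L$. A typical impurity has no neighbors that close. Häfner and co-workers [11] found that their numerical data for vacancies in graphene collapse on the scale $\sqrt n/L$, which is consistent with our bound.

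### D. Peak structure

The line shape $F^2$ can be evaluated in closed form near half filling. We let $\mu\to0$ at fixed $\alpha=v_\Delta/v_F=\Delta_0/2t$. Write

$$\mathbf q=(\pi,\pi)+\frac{q_0}{\sqrt2}\,(p_1+p_2,\;p_1-p_2),$$

where $q_0\simeq|\mu|/(\sqrt2\,t)$ is the distance from $(\pi,\pi)$ to the nearest internodal vectors. These vectors lie at $(p_1,p_2)=(\pm1,0)$ and $(0,\pm1)$. The normal-state peaks lie at $(\pm1,\pm1)$.

With $z_{\mathbf k}=\xi_{\mathbf k}+i\Delta_{\mathbf k}$, we have $F=\mathrm{Re}\int_k(z_{\mathbf k}\bar z_{\mathbf k+\mathbf q})^{-1}$. Near a node $\mathbf K$, let $\zeta$ be the part of $z_{\mathbf k}$ linear in $\mathbf k-\mathbf K$. Since $z$ is even, the linear part of $z_{\mathbf k+\mathbf q}$ is $-(\zeta+b)$. Here $b$ is the value of $\zeta$ at the displacement $\mathbf q+2\mathbf K$, taken modulo $2\pi$.

Each node then gives an integral of a kind familiar from quasiparticle interference [14]:

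$$-\frac{1}{4\pi^2v_Fv_\Delta}\,\mathrm{Re}\int_{|\zeta|<\rho}\frac{d^2\zeta}{\zeta\,\overline{(\zeta+b)}}=-\frac{\ln(\rho/|b|)}{2\pi v_Fv_\Delta}.$$

The rest of the integrand is bounded by $C/|\zeta|+C/|\zeta+b|$ near the nodes and by a constant elsewhere. It is uniformly integrable, so its integral tends to a constant as $\mu\to0$. Summing over the four nodes, we find for bounded $p_1,p_2$

$$F=-\frac{8\ln(t/|\mu|)+\text{const}-\ln\mathcal P+o(1)}{4\pi v_Fv_\Delta}, \tag{23}$$

$$\mathcal P=\prod_\pm\big[(p_1\pm1)^2+\alpha^2p_2^2\big]\big[(p_2\pm1)^2+\alpha^2p_1^2\big].$$

For small $\alpha$ this describes four ridges, $p_1=\pm1$ and $p_2=\pm1$, which cross on the zone edges. Setting $p_j=1+\alpha s_j$ near a crossing gives

$$\mathcal P=16\alpha^4(1+s_1^2)(1+s_2^2)[1+O(\alpha)].$$

So $F^2$ has a local maximum near each normal-state peak, with a core of width $\alpha q_0$ that is independent of $n$.

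There are also logarithmic spikes at the internodal vectors. Near $(1,0)$ we have $\mathcal P\simeq4[(p_1-1)^2+\alpha^2p_2^2]$. The spikes therefore exceed the zone-edge value only over an area $O(\alpha^3q_0^2)$, compared with $\alpha^2q_0^2$ for the zone-edge cores. The zone-edge maxima, seen numerically at $n=1\%$ in Ref. [4], persist as $n\to0$ in this regime.

## III. Coulomb interaction effects

Following Ref. [4], we include a Coulomb interaction $U$ through

$$\chi_U=\frac{\chi_0}{1-U\chi_0}.$$

Now, however, $\chi_0$ is the exact disorder-averaged transverse susceptibility of Eq. (1). Let

$$\chi_c(\mathbf q)=\frac12\int_k\Big(1-\frac{\xi_{\mathbf k}\xi_{\mathbf k+\mathbf q}+\Delta_{\mathbf k}\Delta_{\mathbf k+\mathbf q}}{E_{\mathbf k}E_{\mathbf k+\mathbf q}}\Big)\frac1{E_{\mathbf k}+E_{\mathbf k+\mathbf q}}$$

be its static value in the clean system at $T=0$. We assume $0\le U<1/\max\chi_c$ and $\sqrt n/L\le T\le\sqrt n$, and put $\epsilon=n/T+T$.

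The RPA denominator must be controlled at every $\mathbf q$. At Matsubara frequencies,

$$\chi_0(\mathbf q,i\nu)=-\frac T2\sum_m\sum_re^{-i\mathbf q\cdot r}\,\mathbb E\,\mathrm{tr}[\mathcal G_{r0}(i\omega_m+i\nu)\,\mathcal G_{0r}(i\omega_m)].$$

The difference $\mathcal G-G$ has rank at most $2n$ per site and norm at most $2/|\omega_m|$. Its trace norm per site is thus at most $4n/|\omega_m|$. For $\nu=0$ and $\nu=2\pi T$, disorder therefore changes $\chi_0$ by at most

$$4nT\sum_m|\omega_m(\omega_m+\nu)|^{-1}\le Cn/T.$$

At these two frequencies the clean BCS expression differs from $\chi_c$ by at most

$$C\int_k\Big[\frac{f(E_{\mathbf k})}{E_{\mathbf k}}+\frac{\nu^2}{E_{\mathbf k}(E_{\mathbf k}^2+\nu^2)}+\frac{e^{-E_{\mathbf k}/T}}{T}\Big]\le CT.$$

Together these estimates give

$$\sup_{\mathbf q}|\chi_0(\mathbf q,i\nu)-\chi_c(\mathbf q)|\le C\epsilon\qquad(\nu=0,\ 2\pi T). \tag{24}$$

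To pass to real frequencies, fix $\mathbf q$ and introduce the even positive measure

$$m(d\omega)=2(1-e^{-\omega/T})\,S(\mathbf q,\omega)\,\frac{d\omega}{\omega}.$$

Its total mass is the Matsubara value $\chi_0(0)$, and

$$\chi_0(\zeta)=\chi_0(0)+\zeta R(\zeta),\qquad R(\zeta)=\int\frac{m(d\omega)}{\omega-\zeta}.$$

Define $R_U$, $m_U$ and the intensity $I_{W,U}$ from $\chi_U$ by the same relations. Let $a=1-U\chi_0(0)$, which is bounded below by Eq. (24), and put $\tilde R=a^2R_U$. The RPA formula becomes

$$-\frac1{\tilde R}=-\frac1R+\frac Ua\,\zeta,\qquad\text{or}\qquad \tilde R-R=\frac Ua\,\zeta R\tilde R. \tag{25}$$

The first form shows that $\tilde R$, like $R$, maps the upper half plane into itself.

At $\nu=2\pi T$ we have $-i\nu R(i\nu)=\chi_0(0)-\chi_0(i\nu)$, which lies between $0$ and $C\epsilon$. Hence $|\tilde R(i\nu)|\le|R(i\nu)|\le C\epsilon/T$. The Nevanlinna representation then bounds both functions by $C\epsilon/|\mathrm{Im}\,\zeta|$ for $|\zeta|\le CT$. The second form of Eq. (25) gives

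$$|\tilde R-R|\le\frac{CT\epsilon^2}{|\mathrm{Im}\,\zeta|^2}.$$

For $W=W_0(\omega/T)$ we have $I_W=\int\varphi\,dm$, where $\varphi=\omega W/[2(1-e^{-\omega/T})]$. This is $T$ times a fixed smooth, compactly supported function of $\omega/T$.

We use the Helffer–Sjöstrand formula [15],

$$\int\varphi\,dm=\frac1\pi\int\bar\partial\tilde\varphi(\zeta)\,R(\zeta)\,d^2\zeta.$$

Here $\tilde\varphi$ is the second-order Taylor extension of $\varphi$ off the real axis, cut off at $|\mathrm{Im}\,\zeta|\sim T$. It satisfies $|\bar\partial\tilde\varphi|\le C|\mathrm{Im}\,\zeta|^2/T^2$ on a region of area $O(T^2)$. Thus, for every $\mathbf q$,

$$|a^2I_{W,U}-I_W|\le CT\epsilon^2\le Cn^{3/2}L.$$

Finally, Eqs. (9) and (16) give $\|I_W\|_1\le Cn$. Replacing $a$ by $1-U\chi_c$ therefore costs $O(n\epsilon)=O(n^{3/2}L)$. Combining these estimates with Eq. (16) gives our last result.

**Result 3.** *For $0\le U<1/\max\chi_c$, $\sqrt n/L\le T\le\sqrt n$ and $W=W_0(\omega/T)$,*

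$$\Big\|I_{W,U}-n\Phi_W\,\frac{F(\mathbf q)^2}{[1-U\chi_c(\mathbf q)]^2}\Big\|_1\le Cn^{3/2}L^2. \tag{26}$$

This temperature range includes $T\sim\gamma$, and Result 2 supplies the amplitude for $T\gg\Gamma$.

Equation (26) is a statement about the RPA scheme of Ref. [4], not about the full Hubbard model. If the interaction is treated before the disorder average, impurities can nucleate local moments [7]. That is to be expected at fixed $U$ when $n$ is small enough, and it lies outside our result.

## IV. Conclusions

We have determined the low-energy magnetic scattering of a $d_{x^2-y^2}$-wave superconductor with dilute resonant impurities, including all crossed diagrams. Its momentum dependence is $F^2$, or $F^2/(1-U\chi_c)^2$ within the RPA, with corrections that vanish as a power of the concentration. Near half filling, and for small $v_\Delta/v_F$, the form factor has maxima near the normal-state peak positions.

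This bears on the peak narrowing left open in Ref. [4]. In the dilute limit the peak widths are fixed by the clean band, the gap and $U$. They cannot be adjusted by changing the concentration or by adding more impurity diagrams. The frequency dependence does change when all diagrams are kept: the quasielastic weight lies within a width of order $\sqrt{n\ln L}/L$ or less, below the self-consistent scale $\sqrt{n/L}$.

The results are asymptotic, and we have not evaluated the constants or tested their accuracy at $n=1\%$. The corrections to Eq. (22) vanish only logarithmically. The error bounds are integrated over the zone, so they allow extra structure in very small regions, such as the immediate neighborhood of the internodal vectors. As in Ref. [4], the gap is held uniform around the impurities.
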